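\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,url}
\usepackage{hyperref}

\title{singularities of binary geometries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\renewcommand{\AA}{\mathbb{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\val}{\operatorname{val}}
\newcommand{\init}{\operatorname{in}}

\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{introsing}{Theorem \ref{thm:sing}}
\newtheorem*{intrononred}{Theorem \ref{thm:nonred}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\begin{document}

\begin{abstract}
Lam asked when a binary geometry is smooth, and when its $u$-equations define it as a scheme. We show that neither property is automatic. Up to adding a nondegenerate quadratic form, every isolated hypersurface singularity defined over $\QQ$ occurs at a positive point of a binary geometry, and there is a five-dimensional binary geometry whose $u$-equations generate a nonradical ideal.
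\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the local structure of varieties defined by \textbf{$u$-equations}
\begin{equation} \label{eq:u}
u_i + \prod_{j} u_j^{a_{ij}} = 1 .
\end{equation}
There is one variable and one equation for each vertex of a flag simplicial complex. The exponent $a_{ij}$ is a positive integer if $i$ and $j$ are distinct and nonadjacent, and is zero otherwise. The solution set is a \textbf{binary geometry} of dimension $d$ if, for every face $F$ of the complex, the locus where $u_i = 0$ for all $i \in F$ is irreducible of dimension $d - |F|$. Binary geometries were introduced by Arkani-Hamed, He, Lam, and Thomas \cite{AHLT23} in order to generalize string amplitudes, and the definition we use is due to Lam \cite[Definition 2.1]{L25}.

Since \eqref{eq:u} has as many equations as unknowns, it is unusual for it to have a solution set of positive dimension. The basic example is the partial compactification of $M_{0,n}$ by dihedral coordinates, which Brown proved to be smooth \cite{B09}. Arkani-Hamed, He, and Lam extended this to every cluster algebra of finite type \cite{AHL21}. Their varieties are smooth, and the nonnegative part of each is homeomorphic to a generalized associahedron. Further families were found by He, Li, Raman, and Zhang \cite{HLRZ20}, by Bossinger, Telek, and Tillmann-Morris \cite{BTT25}, and by Bossinger and G\"{u}rdo\u{g}an \cite{BG26}. Arkani-Hamed, Frost, Plamondon, Salvatori, and Thomas attached equations of a similar form to every algebra of finite representation type, and proved that they define an open subset of a toric variety \cite[Theorem 9.4]{AFPST25}.

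Less is known about arbitrary binary geometries. Lam classified those of dimension one and proved that the underlying complex is always a pseudomanifold. He then asked \cite[Problem 2.2]{L25}:
\begin{itemize}
\item when a binary geometry and its strata are smooth;
\item when the equations \eqref{eq:u} cut it out scheme-theoretically.
\end{itemize}
The examples above suggest that the answer to both could be ``always,'' and we know of no counterexample to either in the literature. Our first main result shows that smoothness fails, and that the failure obeys a form of Murphy's law in the spirit of Mn\"{e}v \cite{M88} and Vakil \cite{V06}.

\begin{introsing}
Let $f \in \QQ[x_1, \ldots, x_n]$ vanish at the origin of $\CC^n$ and have an isolated critical point there. There is a binary geometry $\widetilde{U}$, whose $u$-equations generate a prime ideal, and a point $p \in \widetilde{U}$ with positive rational coordinates, such that the germ $(\widetilde{U}, p)$ is analytically isomorphic, compatibly with real structures, to the germ at the origin of
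\[ f(x) + Q(t) = 0 \]
for a nondegenerate real quadratic form $Q$ in additional variables $t$.
\end{introsing}

The singular point lies in the open stratum, and indeed in its positive part. It follows that the nonnegative part of a binary geometry need not be homeomorphic to a polytope, or even to a manifold with boundary (Corollary \ref{cor:ball}). Our second main result concerns the second question.

\begin{intrononred}
There is a binary geometry of dimension five in $\CC^{26}$ whose $u$-equations generate a nonradical ideal.
\end{intrononred}

We do not give a criterion for either property in terms of the exponents. We also make essential use of the fact that the definition allows $a_{ij} \neq a_{ji}$, as happens for the cluster algebras which are not simply laced (see Remark \ref{rem:symmetric}).

Both theorems are proved with two operations. \emph{Twisting} inserts the $u$-equations of a rank two cluster algebra along an edge of the complex. Starting from a product of lines, it produces open subsets of smooth toric varieties. \emph{Gluing} passes to a hypersurface $u_h + u_{h'} = 1$, whose strata we study one torus orbit at a time. The difficulty is that the glued $u$-equations may have solutions off this hypersurface. For Theorem \ref{thm:sing}, we exclude them with a fixed four-dimensional system in which one equation is redundant (Lemma \ref{lem:core}). This leaves enough freedom to prescribe any finite part of the Taylor series of the equation of the hypersurface, up to a quadratic form.

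Section \ref{sec:systems} fixes our language for $u$-equations and their initial forms. Twisting and gluing are treated in Sections \ref{sec:twist} and \ref{sec:glue}. In Section \ref{sec:critical} we study the functions which twisting produces as critical values, and Section \ref{sec:main} contains the proofs of the two theorems.

\medskip
\noindent\textbf{Notation.} All schemes are over $\CC$, and all rings are commutative. A point is \textbf{positive} if its coordinates are positive real numbers. We follow \cite{CLS11} for toric varieties.

\section{Systems of $u$-equations} \label{sec:systems}

A \textbf{system} is a finite set $I$ of \textbf{vertices}, together with monomials $m_i = \prod_j u_j^{a_{ij}}$ for $i \in I$, such that $a_{ii} = 0$, and $a_{ij} = 0$ if and only if $a_{ji} = 0$. Distinct vertices $i, j$ are \textbf{compatible} if $a_{ij} = 0$, and a \textbf{face} is a set of pairwise compatible vertices. We write
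\[ \sigma_i = u_i + m_i \qquad \text{and} \qquad X_i = u_i/m_i . \]
The \textbf{equation of} $i$ is $\sigma_i = 1$, and the \textbf{scheme} $\cU \subseteq \AA^I$ of the system is defined by all of these equations. For $F \subseteq I$, let $\cU_F$ be the locus in $\cU$ where $u_i = 0$ for all $i \in F$.

If $u_i = 0$ at a point of $\cU$, then $u_j = 1$ for every $j$ with $a_{ji} > 0$. Thus $\cU_F$ is empty unless $F$ is a face. If $F$ is a maximal face, then $\cU_F$ consists of the single point with $u_j = 1$ for all $j \notin F$. In particular, $\cU_F$ is nonempty for every face. The system therefore defines a binary geometry $\widetilde{U} = \cU_{\mathrm{red}}$ in the sense of \cite{L25} exactly when there is a $d$ such that $\cU_F$ is irreducible of dimension $d - |F|$ for every face $F$.

We call a system \textbf{toric} if $\cU$ is given as an open subscheme of a smooth toric variety, with dense torus $T$, such that the rays of the fan are indexed by the vertices, the cones are indexed by the faces, and the divisor of $u_i$ is the restriction of the $i$th toric divisor.

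\begin{ex}
An \textbf{interval} is a system with two vertices $g$ and $\bar g$, where $m_g = u_{\bar g}$ and $m_{\bar g} = u_g$. Its \textbf{coordinate} is $y_g = u_g/u_{\bar g}$, so that
\[ u_g = \frac{y_g}{1 + y_g} \qquad \text{and} \qquad u_{\bar g} = \frac{1}{1 + y_g}. \]
This identifies its scheme with $\PP^1 \setminus \{-1\}$, so an interval is toric. The \textbf{product} of two systems is obtained by taking the disjoint union of their vertices. A product of toric systems is toric.
\end{ex}

A real cocharacter $w$ of $T$ defines a monomial valuation $\val_w$ on $\CC(T)$. The \textbf{initial form} $\init_w$ of a Laurent polynomial is the sum of its terms of least valuation, and we extend $\init_w$ multiplicatively to rational functions. For instance, $\init_w(1 + y)$ is $1$, $1 + y$, or $y$, according as the character $y$ has positive, zero, or negative valuation.

Suppose that the system is toric, and that $w$ lies in the relative interior of the cone of a face $F$. Let $O_F$ be the corresponding orbit and $\pi \colon T \to O_F$ the projection, and put $T_w = \pi^{-1}(\cU \cap O_F)$.

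\begin{lem} \label{lem:initial}
We have $\val_w(u_i) \geq 0$, with strict inequality exactly when $i \in F$. Each $\init_w(u_i)$ is a unit on $T_w$, and for $i \notin F$ it is the pullback of $u_i|_{\cU \cap O_F}$.
\end{lem}

\begin{proof}
A regular function on the affine chart of the cone is a linear combination of characters of nonnegative valuation, and those of valuation zero are the ones which survive on $O_F$. Hence a rational function which is invertible along $\cU \cap O_F$ has valuation zero, and its initial form is the pullback of its restriction. If $i \notin F$, then $u_i$ is such a function. If $i \in F$, then $u_i$ is such a function times a character cutting out the $i$th toric divisor on the chart.
\end{proof}

\section{Twisting} \label{sec:twist}

There are three \textbf{types} $(k,l)$ of twist. For each, the following table defines monomials $x, u, M_0, \ldots, M_r$ in variables $m, n, v_0, \ldots, v_r$, where $r = 2$ in the first row and $r = 3$ in the others.
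\[
\begin{array}{c|cc|cccc}
(k,l) & x & u & M_0 & M_1 & M_2 & M_3 \\ \hline
(1,1) & v_0v_1 & v_1v_2 & mv_2 & mn & nv_0 & \\
(2,1) & v_0v_1^2v_2 & v_1v_2v_3 & mv_2v_3^2 & mnv_3 & mn^2v_0 & nv_0v_1 \\
(1,2) & v_0v_1v_2 & v_1v_2^2v_3 & mv_2v_3 & m^2nv_3 & mnv_0 & nv_0^2v_1
\end{array}
\]
The equations $v_t + M_t = 1$, together with $m + x = n + u = 1$, are the $u$-equations of types $A_2$ and $B_2 = C_2$ from \cite{AHLT23, AHL21}. In each row we have the identity of monomials
\begin{equation} \label{eq:monomial}
v_0 \, m \, u^k = x \, M_0 .
\end{equation}
We shall need to know what happens when the equation $v_0 + M_0 = 1$ is left out.

\begin{lem} \label{lem:gate}
Work in any $\CC$-algebra, and put $\sigma = x + m$.
\begin{enumerate}
\item[(a)] If $v_t + M_t = 1$ for $1 \leq t \leq r$, then $v_0 + M_0 = \sigma$ and $u + \sigma^l n = 1$.
\item[(b)] Conversely, let $x, m, u, n$ satisfy $u + \sigma^l n = 1$. If the formulas below successively produce units, then they give a solution of the equations in \textup{(a)} with these values of $x, m, u, n$.
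\end{enumerate}
\[
\begin{array}{ll}
(1,1)\colon & v_1 = 1 - mn, \ \ v_0 = x/v_1, \ \ v_2 = u/v_1; \\
(2,1)\colon & e = 1 - mn, \ \ v_3 = u/e, \ \ v_1 = 1 - mnv_3, \ \ v_2 = e/v_1, \ \ v_0 = x/(ev_1); \\
(1,2)\colon & e = 1 - mn\sigma, \ \ v_0 = x/e, \ \ v_2 = 1 - mnv_0, \ \ v_1 = e/v_2, \ \ v_3 = u/(ev_2).
\end{array}
\]
\end{lem}

\begin{proof}
In type $(1,1)$, we have $u + nx = v_1(v_2 + nv_0) = 1 - mn$ and $v_0 + M_0 = v_0 + m(1 - nv_0) = x + m$.

In type $(2,1)$, the identity $1 - AB = (1 - A) + A(1 - B)$, with $B = v_2$ and $A = v_1$ or $v_3$, gives
\begin{equation} \label{eq:B2}
v_1v_2 = 1 - mn \qquad \text{and} \qquad v_2v_3 = 1 - nv_0 .
\end{equation}
Hence $u + nx = v_1v_2(v_3 + nv_0v_1) = 1 - mn$, and
\[ v_0 + M_0 = v_0 + mv_3(1 - nv_0) = v_0v_1 + mv_3 = v_0v_1(1 - mn) + m = x + m. \]

In type $(1,2)$, put $s = v_0v_1 + mv_3$ and $c = mnv_0$. The same identity gives $v_1v_2 = 1 - mns$ and $v_2v_3 = 1 - nv_0s$, so that $x = v_0 - cs$ and $M_0 = m - cs$. Substituting $v_1 = 1 - M_1$ and $v_3 = 1 - M_3$ in the definition of $s$ gives $s = v_0 + m - cs$. Therefore $v_0 + M_0 = s = \sigma$, and
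\[ u = (1 - mns)(1 - nv_0s) = 1 - ns(v_0 + m - cs) = 1 - n\sigma^2 . \]

For (b), let $\Omega$ be the open subset of $\AA^3$, with coordinates $x, m, n$, on which the formulas produce units. The computations above show that every solution with all $v_t$ invertible is given by these formulas. The scheme of such solutions is thus a closed subscheme of $\Omega$. It is nonempty (take $n = 0$ and all $v_t = 1$) and is defined by $r$ equations in $r + 3$ variables, so it is all of $\Omega$.
\end{proof}

Let $h$ and $j$ be compatible vertices of a system. To \textbf{twist $h$ by $j$}, we replace $h$ and $j$ with $r + 1$ vertices having variables $v_0, \ldots, v_r$ and monomials $M_0, \ldots, M_r$, where $m = m_h$ and $n = m_j$. In all other monomials we substitute $u_h = x$ and $u_j = u$. The vertex with variable $v_0$ keeps the name $h$. The other $r$ new vertices are \textbf{descendants} of $j$, as are any descendants which they acquire later. Through the substitution, we regard every old variable as a monomial in the new ones.

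The result is again a system. Indeed, the table shows that two new vertices are compatible exactly when they are consecutive. An old vertex is compatible with $v_0$ exactly when it was compatible with $h$, with $v_r$ exactly when it was compatible with $j$, and with an intermediate $v_t$ exactly when it was compatible with both. In other words, the complex of faces is subdivided along the edge $\{h, j\}$.

The next result identifies a twist with an open subset of a toric modification. Relations of this kind between particular families appear in \cite{BTT25, AFPST25}.

\begin{prop} \label{prop:twist}
A twist of a toric system is toric, with the same torus. A twist of type $(k,l)$ replaces the function $X_h$ by $X_h/u_j^k$.
\end{prop}

\begin{proof}
The second statement is \eqref{eq:monomial}. For the first, let $\Gamma \subseteq \AA^{r+3}$ be defined by $v_t + M_t = 1$ for $0 \leq t \leq r$. By Lemma \ref{lem:gate}(a), we have $m = 1 - x$ and $n = 1 - u$ on $\Gamma$. It follows that the scheme of the twisted system is $\cU \times_{\AA^2} \Gamma$, formed with respect to the maps $(u_h, u_j)$ and $(x, u)$.

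The exponents of $v_t$ in $x$ and $u$ give a vector in the positive quadrant, and consecutive vectors form lattice bases. They define a smooth toric modification $S \to \AA^2$. Nonconsecutive $v_t$ have no common zero on $\Gamma$, so the $v_t$ are the homogeneous coordinates of a morphism $\Gamma \to S$ over $\AA^2$. We claim that it is an open immersion.

The locus where no $v_t$ vanishes maps isomorphically onto an open set, by the proof of Lemma \ref{lem:gate}(b). On the locus $v_t = 0$, we have $v_s = 1$ whenever $|s - t| \geq 2$. If $0 < t < r$, then also $m = n = 1$ and $v_{t-1} + v_{t+1} = 1$, while $v_{t-1}/v_{t+1}$ is the coordinate on the $t$th toric divisor. If $t = 0$ or $t = r$, a point of the locus is determined by $u$ or by $x$, respectively. In each case the locus maps injectively to a curve. Thus $\Gamma$ is a complete intersection of dimension two, irreducible and generically reduced, hence integral. The morphism to $S$ is birational and quasi-finite, and the claim follows from Zariski's main theorem.

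Locally on $\cU$, the functions $u_h$ and $u_j$ are characters times units. Since $S \to \AA^2$ is equivariant, $\cU \times_{\AA^2} S$ is the restriction to $\cU$ of the toric modification which subdivides the cone of $\{h, j\}$ in the same way. Its cones correspond to the new faces, and its toric divisors are cut out by the new variables.
\end{proof}

Consider a point of $\cU$ with nonzero coordinates, and write $X = X_h$ and $u = u_j$. Setting $\sigma = 1$ in Lemma \ref{lem:gate}(b), we find $1 - mn = m(X + u)$. Moreover, $ev_1 = m(X + u^2)$ in type $(2,1)$, and $ev_2 = m^2(X^2 + u(1 + 2X))$ in type $(1,2)$. So the point lifts to a point of the twisted scheme with nonzero coordinates provided that
\begin{equation} \label{eq:lift}
\begin{aligned}
X + u &\neq 0 && \text{in every type,} \\
X + u^2 &\neq 0 && \text{in type $(2,1)$,} \\
X^2 + u(1 + 2X) &\neq 0 && \text{in type $(1,2)$.}
\end{aligned}
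\end{equation}
The same formulas show that positive points lift to positive points.

\section{Gluing} \label{sec:glue}

Let $H$ be a face of a system, partitioned into $e$ pairs. We write $h'$ for the partner of $h \in H$, and we assume that $m_h$ and $m_{h'}$ are coprime for every $h \in H$. The \textbf{glued system} has vertex set $I \setminus H$, and its monomials are obtained by substituting $u_h = m_{h'}$ for all $h \in H$. Its exponents are
\[ a_{ij} + \sum_{h \in H} a_{ih} a_{h'j} . \]
These vanish for $i = j$ by coprimality, and their vanishing is symmetric in $i$ and $j$, so we do obtain a system.

We identify the scheme $\cG$ of the glued system with the subscheme of $\AA^I$ defined by the equations of the vertices outside $H$, together with $u_h = m_{h'}$ for $h \in H$. On $\cG$ we have $\sigma_h = m_h + m_{h'} = \sigma_{h'}$, but this function need not equal $1$. The subscheme of $\cG$ on which $\sigma_h = 1$ for all $h \in H$ is
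\[ Z = \cU \cap \{ u_h + u_{h'} = 1 \text{ for all } h \in H \}. \]
On $\cU$, we have $u_h + u_{h'} - 1 = m_hm_{h'}(X_hX_{h'} - 1)$.

Suppose that the original system is toric. We say that a pair is \textbf{live} at $w$ if $u_h$, $u_{h'}$, $m_h$, and $m_{h'}$ all have valuation zero.

\begin{prop} \label{prop:glue}
The glued system defines a binary geometry of dimension $\dim \cU - e$ if the following conditions hold:
\begin{enumerate}
\item[(i)] $\cG$ and $Z$ have the same complex points;
\item[(ii)] for every $w$ in the support of the fan, the equations $\init_w(X_hX_{h'}) = 1$ for the live pairs define a subset of $T_w$ which is either empty, or irreducible of codimension equal to the number of live pairs.
\end{enumerate}
\end{prop}

\begin{proof}
Put $d = \dim \cU - e$. For a face $F$ of the glued system, let $Z_F^\circ$ be the set of points of $Z$ at which the coordinates outside $H$ that vanish are exactly those in $F$. Let $F^+$ consist of $F$ and all $h' \in H$ such that $m_h$ involves a vertex of $F$. Since $u_{h'} = m_h$ on $Z$, either $Z_F^\circ$ is empty, or $F^+$ is a face of the original system and $Z_F^\circ = Z \cap O_{F^+}$.

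In the latter case, choose $w$ in the relative interior of the cone of $F^+$. If $h' \in F^+$, then $u_{h'} = m_h = 0$ and $u_h = 1$ on $\cU \cap O_{F^+}$. Thus $h \notin F^+$, and this pair imposes no condition on the orbit. The pairs disjoint from $F^+$ are the live ones, and each imposes the condition $X_hX_{h'} = 1$. If there are $\lambda$ of them, then $|F^+| = |F| + e - \lambda$. By Lemma \ref{lem:initial} and (ii), $Z_F^\circ$ is irreducible of dimension $\dim \cU - |F^+| - \lambda = d - |F|$.

By (i), $\cG_F$ is the union of the $Z_{F'}^\circ$ over faces $F' \supseteq F$. It is nonempty, and is cut out of $\cU$ as a set by $e + |F|$ equations, so each of its components has dimension at least $d - |F|$. The pieces with $F' \neq F$ have smaller dimension. Hence $\cG_F$ is the closure of $Z_F^\circ$.
\end{proof}

\section{Critical values} \label{sec:critical}

Let $\cC$ be the smallest subset of $\QQ(s_1, \ldots, s_N)$ which contains $1$ and each $1 + s_i$, and is closed under products and under $c \mapsto 1 + 1/c$. Every element of $\cC$ is regular and at least $1$ on the positive orthant. We first realize the squares of these functions as critical values.

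\begin{prop} \label{prop:critical}
Let $\mu_1, \ldots, \mu_N$ be squarefree monomials in the variables of a toric system, and let $c \in \cC$. By adjoining intervals, with coordinates $t = (t_1, \ldots, t_q)$, and twisting, one obtains a toric system and a squarefree monomial $\nu$ such that:
\begin{itemize}
\item only vertices of the new intervals are twisted, each by vertices occurring in the $\mu_i$ or by vertices of other new intervals;
\item $\nu$ involves only vertices of the new intervals, and the $\mu_i$ remain squarefree;
\item $1/\nu = G(\mu, t)$ for a rational function $G$ over $\QQ$ which is regular and positive on the positive orthant;
\item for positive $s$, the function $t \mapsto G(s_1^2, \ldots, s_N^2, t)$ has a nondegenerate positive critical point $t(s) \in \QQ(s)^q$, with critical value $c(s)^2$.
\end{itemize}
\end{prop}

\begin{proof}
Let $\mu$ be any squarefree monomial. Adjoin an interval $\{g, \bar g\}$ with coordinate $y$, and twist $g$ by each vertex of $\mu$ in turn, with type $(1,1)$. These twists are allowed, since at each stage $m_g$ involves only $\bar g$ and descendants of vertices already used. They replace each variable of $\mu$ by a product of two new variables, so squarefree monomials in the old variables remain squarefree. At the end $X_g = y/\mu$, and the product $\nu'$ of the final variables $u_g$ and $u_{\bar g}$ satisfies
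\[ 1/\nu' = (1 + \mu/y)(1 + y). \]
For $\mu > 0$, this function of $y$ has a nondegenerate critical point at $y = \sqrt{\mu}$, with value $(1 + \sqrt{\mu})^2$.

We now argue by induction on an expression for $c$. For $c = 1$, take $\nu = 1$. For $c = 1 + s_i$, apply the construction to $\mu = \mu_i$. For a product, perform the constructions for the two factors in succession and multiply the resulting monomials. To pass from $c$ to $1 + 1/c$, apply the construction to the monomial $\nu$ obtained for $c$. The function $(1 + \sqrt{\mu})^2$ has nonzero derivative for $\mu > 0$, so $(t(s), 1/c(s))$ is a nondegenerate critical point, and its value is $(1 + 1/c)^2$.
\end{proof}

The set $\cC$ is large enough to match any finite Taylor expansion exactly.

\begin{lem} \label{lem:jets}
Let $s^0 \in \QQ_{>0}^N$, and let $R$ be the quotient of $\QQ[s]$ by a power of the ideal of $s^0$. Every element of $R$ whose value at $s^0$ exceeds $1$ is the image of an element of $\cC$.
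\end{lem}

\begin{proof}
Let $\fm$ be the maximal ideal of $R$, and let $S \subseteq R$ be the image of $\cC$. Since $1 + c = c(1 + 1/c)$, the set $S$ contains all positive integers $n$. It then contains all $(n+1)/n$, and hence all rational numbers $r \geq 1$. For $g \in 1 + \fm$, define
\[ \|g\| = \inf \{ \log r \mid r \in \QQ, \ rg \in S \} \in [0, \infty]. \]
We have $\|gg'\| \leq \|g\| + \|g'\|$, and $rg \in S$ for every rational $r > e^{\|g\|}$. We must show that $\|g\| = 0$ for all $g$.

Let $B$ be the monoid of those $g$ with $\|g\| < \infty$. For $\theta = 1/(r+1)$, we have
\[ 1 + \frac{1}{rg} = \frac{1 + \theta(g^{-1} - 1)}{1 - \theta}. \]
Thus, if $g \in B$, then for all sufficiently small rational $\theta > 0$,
\begin{equation} \label{eq:small}
\| 1 + \theta(g^{-1} - 1) \| \leq -\log(1 - \theta).
\end{equation}
We shall use descending induction on the finite filtration by the subgroups $1 + \fm^j$ three times.

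First, $B$ is a group. If $g \in B \cap (1 + \fm^j)$ and $n$ is large, then $g' = (1 + (g^{-1} - 1)/n)^n$ lies in $B$ by \eqref{eq:small}. The product $gg'$ lies in $B \cap (1 + \fm^{j+1})$, so it is invertible in $B$ by induction, and therefore so is $g$. We may now apply \eqref{eq:small} to inverses: if $1 + \eta \in B$, then
\begin{equation} \label{eq:small2}
\|1 + \theta\eta\| \leq -\log(1 - \theta) \quad \text{for all small rational $\theta > 0$.}
\end{equation}

Second, $B$ is divisible. Let $1 + \eta \in B \cap (1 + \fm^j)$, and let $n$ be a large multiple of a given positive integer $q$. Then $(1 + \eta)(1 + \eta/n)^{-n}$ lies in $B \cap (1 + \fm^{j+1})$, and is a $q$th power in $B$ by induction. Hence $1 + \eta$ is one as well.

It follows that $W = \log B$ is a $\QQ$-subspace of $\fm$. If $1 + \eta \in B$, then $\log(1 + \theta\eta)$ is a polynomial in $\theta$ which lies in $W$ for infinitely many $\theta$. Its coefficients lie in $W$, so $\eta^i \in W$ for all $i \geq 1$. In particular $(\log(1 + \eta))^2 \in W$. Thus $W$ is closed under squares, and hence under products. Taking $1 + \eta = (1 + s_i)/(1 + s_i^0)$ shows that $s_i - s_i^0 \in W$. Therefore $W = \fm$ and $B = 1 + \fm$.

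Finally, let $\eta \in \fm^j$. We may now apply \eqref{eq:small2} to $L\eta$ for any positive integer $L$, with $\theta = 1/(Ln)$. This gives $\limsup_n n\|1 + \eta/n\| \leq 1/L$, so $n\|1 + \eta/n\|$ tends to zero. By induction, $\|(1 + \eta)(1 + \eta/n)^{-n}\| = 0$ for every $n$. Hence $\|1 + \eta\| \leq n\|1 + \eta/n\|$ for every $n$, and $\|1 + \eta\| = 0$.
\end{proof}

We shall also use two standard facts about real-analytic germs; see \cite[Part I]{AGV85}. The first is the \textbf{Morse lemma with parameters}: if $t(s)$ is a nondegenerate critical point of $\varphi(s, \cdot)$ depending analytically on $s$, then an analytic change of the $t$-coordinates, depending on $s$, brings $\varphi$ to the form $\varphi(s, t(s)) + Q(t)$ with $Q$ a nondegenerate quadratic form. The second is \textbf{finite determinacy}: if the complexification of $\varphi$ has an isolated critical point, then every germ which agrees with $\varphi$ to sufficiently high order is obtained from $\varphi$ by a real-analytic change of coordinates.

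\section{Singular and nonreduced examples} \label{sec:main}

We now combine the three constructions.

\begin{thm} \label{thm:sing}
Let $f \in \QQ[x_1, \ldots, x_n]$ vanish at the origin of $\CC^n$ and have an isolated critical point there. There is a binary geometry $\widetilde{U}$, whose $u$-equations generate a prime ideal, and a point $p \in \widetilde{U}$ with positive rational coordinates, such that the germ $(\widetilde{U}, p)$ is analytically isomorphic, compatibly with real structures, to the germ at the origin of
\[ f(x) + Q(t) = 0 \]
for a nondegenerate real quadratic form $Q$ in additional variables $t$.
\end{thm}

The construction begins with a system which does not depend on $f$. Take the product of four intervals $\{h, \bar h\}$, $\{z, \bar z\}$, $\{g_1, \bar g_1\}$, $\{g_2, \bar g_2\}$, and denote the variables of $h, \bar h, z, \bar z$ by $a, b, \alpha, \beta$. The \textbf{core} is the toric system obtained by the following steps.
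\begin{enumerate}
\item Twist $h$ by $z$, with type $(1,1)$.
\item Twist $g_1$ by $\bar h$ and then by $\bar z$, both with type $(1,1)$.
\item Twist $g_2$ by the two descendants of $\bar h$, with type $(1,1)$, and then by the two descendants of $\bar z$, with type $(2,1)$.
\end{enumerate}
By Proposition \ref{prop:twist}, in the core we have
\begin{equation} \label{eq:core}
X_h = \frac{y_h}{\alpha}, \qquad X_{g_1} = \frac{y_{g_1}}{b\beta}, \qquad X_{g_2} = \frac{y_{g_2}}{b\beta^2}.
\end{equation}

\begin{lem} \label{lem:core}
In the core, $\sigma_h - 1$ lies in the ideal generated by the equations of the descendants of $\bar h$, $z$, and $\bar z$.
\end{lem}

\begin{proof}
We work modulo this ideal and apply Lemma \ref{lem:gate}(a) to the twists in reverse order. All four twists in step (3) have $l = 1$. So the function $\sigma_{g_2}$ has the same value $\tau_2$ before and after each of them, and each of the four vertices $j$ used in that step satisfies $u_j + \tau_2 m_j = 1$.

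In type $(1,1)$, the monomials $M_1$ and $M_2$ are linear in $n$, and $M_0$ does not involve $n$. We may therefore apply Lemma \ref{lem:gate}(a) to step (2) with $n$ replaced by $\tau_2 n$. The function $\sigma_{g_1}$ has the same value $\tau_1$ throughout that step, and for $\tau = \tau_1\tau_2$ we obtain
\[ b + \tau a = 1 \qquad \text{and} \qquad \beta + \tau\alpha = 1. \]

Let $v_0, v_1, v_2$ be the variables created in step (1). Then $a = v_0v_1$, $\alpha = v_1v_2$, $v_1 + b\beta = 1$, $v_2 + \beta v_0 = 1$, and $\sigma_h = a + b$. We compute
\[ v_1 = (1 - \beta) + \beta(1 - b) = \tau(\alpha + \beta a) = \tau v_1(v_2 + \beta v_0) = \tau v_1 . \]
Hence $\sigma_h - 1 = (1 - \tau)a = (1 - \tau)v_1v_0 = 0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sing}]
By adding squares of new variables to $f$, we may assume that $n \geq 5$. Take the product of the core with an interval $\{h', \bar h'\}$ and with $n - 5$ further intervals. Let $\mu_1, \ldots, \mu_5$ be the variables of $g_1, \bar g_1, g_2, \bar g_2, \bar h'$ in this system, and let $\mu_6, \ldots, \mu_n$ consist of one variable from each further interval.

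By \eqref{eq:core}, the functions $\mu_1, \ldots, \mu_4$ determine $y_{g_1}$, $y_{g_2}$, $b\beta$, and $b\beta^2$, and hence also $y_h$ and $y_z$. Thus $\mu$ maps the positive orthant of the torus diffeomorphically onto an open set, with an inverse which is rational over $\QQ$. We use $s_i = \sqrt{\mu_i}$ as coordinates there. The function
\[ \Phi_0 = X_h \, y_{h'} = X_h \, \frac{1 - s_5^2}{s_5^2} \]
lies in $\QQ(s)$, and $X_h$ depends only on $s_1, \ldots, s_4$.

Choose admissible rational values $s_i^0$ for $i \neq 5$, and let $\rho \in \QQ_{>0}$ be the resulting value of $X_h$. Rational points of the conic $s_5^2 + \rho \xi^2 = 1$ accumulate at $(1,0)$. Taking one with $s_5^0 > 0$ and with $\xi > 0$ small, we arrange that
\[ 16\,\Phi_0(s^0) = \kappa^2, \qquad \text{where $\kappa = 4\rho\xi/s_5^0 \in \QQ$ and $0 < \kappa < 1$.} \]
The germ $\kappa^{-1} (\Phi_0(s)/\Phi_0(s^0))^{-1/2} \exp(f(s - s^0)/2)$ has rational Taylor coefficients, and its value at $s^0$ exceeds $1$. By Lemma \ref{lem:jets}, there is a $c \in \cC$ which agrees with it to any prescribed order. By finite determinacy, we may choose $c$ so that
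\begin{equation} \label{eq:germ}
\log(16\,\Phi_0 c^2) \quad \text{is equivalent to} \quad f(s - s^0)
\end{equation}
under a real-analytic change of coordinates at $s^0$.

Apply Proposition \ref{prop:critical} to $c$, obtaining $\nu$ and $G$. Adjoin two more intervals, with coordinates $t'$ and $t''$. Twist $h'$ by each vertex of $\nu$ and by the four vertices of these two intervals, always with type $(1,1)$. Let $\cU$ be the scheme of the resulting toric system. Writing $\gamma(t) = (1 + t)^2/t$, we have
\[ X_hX_{h'} = \Phi_0 \, G \, \gamma(t') \, \gamma(t''). \]
The monomial $m_h$ involves only descendants of $\bar h$ and $z$, and $m_{h'}$ involves none of these. We may therefore glue the pair $\{h, h'\}$.

We verify the conditions of Proposition \ref{prop:glue}. No twist performed after the core was built involves $h$ or a descendant of $\bar h$, $z$, or $\bar z$. The equations of these vertices have changed only by substitution, so Lemma \ref{lem:core} shows that $\sigma_h = 1$ on $\cG$. Thus $\cG = Z$ as schemes, which gives (i).

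For (ii), there is nothing to prove unless the pair is live. The function $\Phi_0 G$ is a Laurent monomial in the variables of the system, so its initial form is a unit on $T_w$. It does not involve $t'$ or $t''$. If $\val_w(t') \neq 0$, then $\init_w \gamma(t') = (t')^{\pm 1}$, and the initial equation defines an open subset of a graph. The same holds for $t''$. Otherwise, it defines an open subset of a family of curves
\[ (1 + t')^2(1 + t'')^2 = \lambda \, t't'', \qquad \lambda \neq 0, \]
over an open subset of the torus of the remaining coordinates. As a quadratic in $t''$, this equation has coprime coefficients, and its discriminant $\lambda t'(\lambda t' - 4(1 + t')^2)$ has a simple zero at $t' = 0$. Every curve in the family is therefore irreducible and reduced. The total space is a hypersurface with one-dimensional fibers, so each of its components dominates the base, and it too is irreducible and reduced. This proves (ii).

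Hence $\widetilde{U} = Z$ is a binary geometry. It is a hypersurface in the smooth variety $\cU$, and the case $w = 0$ shows that it is generically reduced. So $\cG = Z$ is integral, and the glued $u$-equations generate a prime ideal.

Let $p$ be the point with $s = s^0$, $t = t(s^0)$, and $t' = t'' = 1$. It is a positive rational point of $\cU$, near which $Z$ is defined by $\log(X_hX_{h'}) = 0$. The function $\gamma$ has a nondegenerate critical point at $1$, with value $4$. By Proposition \ref{prop:critical} and the Morse lemma with parameters, there are real-analytic coordinates at $p$ in which
\[ \log(X_hX_{h'}) = \log(16\,\Phi_0(s)c(s)^2) + Q, \]
with $Q$ a nondegenerate quadratic form in the coordinates other than $s$. The theorem now follows from \eqref{eq:germ}.
\end{proof}

In the construction above, $\cG$ and $Z$ agree as schemes. We next give an explicit system for which they agree only as sets.

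\begin{thm} \label{thm:nonred}
There is a binary geometry of dimension five in $\CC^{26}$ whose $u$-equations generate a nonradical ideal.
\end{thm}

\begin{proof}
Take seven intervals $\{g, \bar g\}$, for $1 \leq g \leq 7$, with variables $a_g, b_g$ and coordinates $y_g = a_g/b_g$. Perform the following twists, in the order listed.
\[
\begin{array}{c|lll}
\text{twist} & \text{by} & & \\ \hline
1 & \bar 3, \text{ type } (1,1) & \bar 4, \text{ type } (1,1) & 7, \text{ type } (1,1) \\
2 & 5, \text{ type } (2,1) & 6, \text{ type } (1,2) & \\
3 & \bar 1, \text{ type } (1,1) & \bar 7, \text{ type } (1,2) & \\
4 & \bar 2, \text{ type } (1,2) & \bar 5, \text{ type } (2,1) & \bar 6, \text{ type } (1,2)
\end{array}
\]
The result is a toric system with $30$ vertices, in which
\begin{equation} \label{eq:two}
X_1X_2 = \frac{y_1y_2}{b_3b_4a_5^2a_6a_7} \qquad \text{and} \qquad X_3X_4 = \frac{y_3y_4}{b_1b_2b_5^2b_6b_7}.
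\end{equation}
By \eqref{eq:monomial}, these are identities of Laurent monomials. For $g \leq 4$, the monomial $m_g$ involves only descendants of $\bar g$ and of the vertices in row $g$. We may therefore glue the pairs $\{1,2\}$ and $\{3,4\}$, obtaining a system with $26$ vertices.

Put $\sigma = \sigma_1 = \sigma_2$ and $\tau = \sigma_3 = \sigma_4$ on $\cG$. By Lemma \ref{lem:gate}(a), the following equations hold on $\cG$:
\begin{equation} \label{eq:base}
\begin{gathered}
a_1 + b_1 = a_2 + b_2 = \sigma, \qquad a_3 + b_3 = a_4 + b_4 = \tau, \\
b_1 + \tau a_1 = b_2 + \tau^2a_2 = b_3 + \sigma a_3 = b_4 + \sigma a_4 = 1, \\
a_5 + \sigma b_5 = a_6 + \sigma^2b_6 = a_7 + \sigma b_7 = 1, \\
b_5 + \tau a_5 = b_6 + \tau^2a_6 = b_7 + \tau^2a_7 = 1.
\end{gathered}
\end{equation}
Eliminating the $b_g$ leaves
\begin{equation} \label{eq:base2}
\begin{gathered}
(1 - \tau)a_1 = (1 - \tau^2)a_2 = \sigma - 1, \qquad (1 - \sigma)a_3 = (1 - \sigma)a_4 = \tau - 1, \\
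(1 - \sigma\tau)a_5 = (1 - \sigma\tau^2)a_7 = 1 - \sigma, \qquad (1 - \sigma^2\tau^2)a_6 = 1 - \sigma^2.
\end{gathered}
\end{equation}

We first check condition (i) of Proposition \ref{prop:glue}. Suppose that $(\sigma, \tau) \neq (1,1)$ at a complex point of $\cG$. By \eqref{eq:base2}, neither $\sigma$ nor $\tau$ equals $1$, and $a_1, \ldots, a_4$ are nonzero. For $g \leq 4$, the final variable $u_g$ divides $a_g$, and $m_g = u_{g'}$, so these are nonzero too. By \eqref{eq:monomial}, all $a_g$ and $b_g$ are then nonzero. Solving \eqref{eq:base}, we find
\begin{gather*}
y_1 = -a_5, \qquad y_2 = -a_7, \qquad y_3 = y_4 = -b_5, \\
b_1 = 1/b_5, \qquad b_2 = 1/b_7, \qquad b_3 = b_4 = 1/a_5 .
\end{gather*}
The two functions in \eqref{eq:two} become $a_5/a_6$ and $b_5/b_6$, and both equal $1$ on $\cG$. The last two lines of \eqref{eq:base} now give $\sigma^2 = \sigma$ and $\tau^2 = \tau$. So $\sigma = \tau = 0$ and $b_2 = a_5 = b_5 = 1$. But in the twist of $2$ by $5$, equation \eqref{eq:B2} gives $a_5 = (1 - b_2b_5)v_3 = 0$, a contradiction.

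We next check condition (ii). If only one pair is live, its initial equation expresses $y_1$ or $y_3$ as a function of the other coordinates. Suppose that both are live and that $w \neq 0$. For $g \leq 4$ we have $\val_w(X_g) = 0$, so $\val_w(y_g)$ is a positive combination of the valuations of the variables in row $g$, and these are nonnegative. If $y_1, \ldots, y_4$ all had valuation zero, then so would $y_5, y_6, y_7$, contrary to $w \neq 0$. Hence some $y_g$ with $g \leq 4$ has positive valuation. Say $g = 1$; the other cases are alike. Then $\init_w(b_1) = 1$, so the second initial equation expresses $y_3$ in terms of the coordinates other than $y_1$ and $y_3$, and the first then determines $y_1$. The solution set is open in a graph, as required.

For $w = 0$, the two equations read $y_1 = Aa_6$ and $1 + y_1 = B(1 - a_6)$, where
\[ A = \frac{b_3b_4a_5^2a_7}{y_2} \qquad \text{and} \qquad B = \frac{b_2b_5^2b_7}{y_3y_4} \]
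are units on the variety $(\AA^1 \setminus \{0, -1\})^5$ with coordinates $y_2, y_3, y_4, y_5, y_7$. Eliminating $y_1$ gives $(A + B)a_6 = B - 1$. The hypersurface $B = 1$ is irreducible, since it can be solved for $y_4$, and it contains positive points, at which $A + B > 0$. Thus $A + B$ and $B - 1$ are coprime, and the equation for $a_6$ is irreducible. By Proposition \ref{prop:glue}, the glued system defines a binary geometry of dimension five.

It remains to show that $\sigma - 1$ is nonzero on the scheme $\cG$. Consider the point of the product of intervals with
\[ (a_1, \ldots, a_7) = \left(-1, -\tfrac12, -1, -1, \tfrac12, \tfrac12, \tfrac13\right). \]
The values of $(X, u)$ at the ten twists, arranged as in the table, are
\[
\begin{array}{lll}
(-1/2, \ 2) & (-1/4, \ 2) & (-1/8, \ 1/3) \\
(-1/3, \ 1/2) & (-4/3, \ 1/2) & \\
(-1/2, \ 2) & (-1/4, \ 2/3) & \\
(-1/2, \ 3/2) & (-1/3, \ 1/2) & (-4/3, \ 1/2).
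\end{array}
\]
Each satisfies \eqref{eq:lift}, so the point lifts to the twisted system. There $X_1 = X_3 = -3/8$ and $X_2 = X_4 = -8/3$, so the lift lies on $Z$.

Now work in $\CC[\epsilon]/(\epsilon^2)$, and set $\sigma = \tau = 1 + \epsilon$. Arbitrary lifts of the above values of $a_g$ satisfy \eqref{eq:base2}, and so determine a solution of \eqref{eq:base}. By Lemma \ref{lem:gate}, this solution lifts through all ten twists. The lift satisfies the equations of all vertices other than $1, \ldots, 4$, and has $\sigma_1 = \cdots = \sigma_4 = 1 + \epsilon$. Changing $a_1$ and $a_2$ by $\epsilon\delta_1$ and $\epsilon\delta_2$ changes the logarithms of the functions \eqref{eq:two} by
\[ \epsilon\left(\frac{\delta_1}{a_1b_1} + \frac{\delta_2}{a_2b_2}\right) \qquad \text{and} \qquad \epsilon\left(\frac{\delta_1}{b_1} + \frac{\delta_2}{b_2}\right). \]
These linear forms are independent, because $a_1 \not\equiv a_2$ modulo $\epsilon$. We may therefore arrange that $X_1X_2 = X_3X_4 = 1$. Then, for $g \leq 4$,
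\[ u_g = \frac{(1 + \epsilon)X_g}{1 + X_g} = \frac{1 + \epsilon}{1 + X_{g'}} = m_{g'}, \]
so we have a point of $\cG$ at which $\sigma - 1 = \epsilon$. Thus $\sigma - 1$ vanishes at every complex point of $\cG$ but does not lie in its ideal.
\end{proof}

\begin{rem} \label{rem:symmetric}
Twists of type $(1,1)$ and gluing preserve the symmetry $a_{ij} = a_{ji}$, but both proofs use the other types. In the core, it is the twists of type $(2,1)$ which make the functions $b\beta$ and $b\beta^2$ in \eqref{eq:core} independent. Our arguments do not decide whether a binary geometry with symmetric exponents can be singular.
\end{rem}

We close with the nonnegative part $\widetilde{U}_{\geq 0}$, the compact set of points of $\widetilde{U}$ with nonnegative real coordinates. Apply Theorem \ref{thm:sing} to $f = x_1x_2$. Since $p$ is positive, a neighborhood of $p$ in $\widetilde{U}_{\geq 0}$ is homeomorphic to the real zero set of a nondegenerate indefinite quadratic form, which is a cone over a product of two spheres. The local homology at $p$ then has total rank three, whereas at any point of a manifold with boundary it has total rank at most one.

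\begin{cor} \label{cor:ball}
There is a binary geometry whose nonnegative part is not a topological manifold with boundary. In particular, this nonnegative part is not homeomorphic to a polytope.
\end{cor}

\end{document}
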